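\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Caloric functions in arbitrary open subsets of space-time]{Caloric functions and Martin multiplicity for the fractional Laplacian in arbitrary open subsets of space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

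\begin{abstract}
We prove a Martin representation for nonnegative solutions of the fractional heat equation of order $\alpha$ in an arbitrary open subset of $\R\times\R^d$. The set need not be regular, bounded, or cylindrical. In a Lipschitz cylinder, each lateral boundary point carries one parabolic Martin kernel. We show that this uniqueness fails in general and find its exact replacement: a lateral boundary point carries at most $\lceil d/\alpha\rceil+1$ minimal kernels, and this number is attained for all $d\ge1$ and $0<\alpha<2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge1$ and $0<\alpha<2$. Let $\Delta^{\alpha/2}$ be the generator of the isotropic $\alpha$-stable L\'evy process $X$ in $\R^d$, with jump intensity $\nu(y)=c_{d,\alpha}|y|^{-d-\alpha}$. We study nonnegative solutions of
\[
\partial_tu=\Delta^{\alpha/2}u\quad\text{in }\Omega,
\]
where $\Omega\subset\R\times\R^d$ is any nonempty open set. Under $\PP^{(t,x)}$, the space-time process $\dot X_r:=(t-r,X_r)$ starts from $(t,x)$, and we put $\tau_A:=\inf\{r\ge0:\dot X_r\notin A\}$. Following \cite{ABR}, we call $u\colon\R^{1+d}\to[0,\infty)$ \emph{caloric} in $\Omega$ if it has the \emph{mean value property}: $u(z)=\E^zu(\dot X_{\tau_U})$ for all open $U\subset\subset\Omega$ and $z\in U$. It is \emph{singular caloric} if also $u=0$ off $\Omega$.

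Armstrong, Bogdan, and Rutkowski \cite{ABR} treated cylinders over bounded Lipschitz sets. They constructed one parabolic Martin kernel at each lateral boundary point, as a limit of normalized heat kernels, and represented the singular caloric functions uniquely as integrals of these kernels. Smoother cylinders were considered before by Chan, G\'omez-Castro, and V\'azquez \cite{CGV}. In the elliptic theory, the Lipschitz assumption of Bogdan \cite{B} turned out to be superfluous. By Bogdan, Kulczycki, and Kwa\'snicki \cite{BKK}, a boundary point of an arbitrary open set carries at most one minimal $\alpha$-harmonic function; see \cite{CC,JK,KSV} for other jump processes. For the classical heat equation, uniqueness of kernels depends on the geometry, see Kemper \cite{Ke}, Nishio and Suzuki \cite{NS}, and Petrosyan and Shi \cite{PS}. For example, the two sides of a slit give two kernels. Since jumps cross slits, one might expect the uniqueness of \cite{ABR,BKK} to hold for the fractional heat equation in every $\Omega$. We show that it does not, and we determine exactly how far it can fail.

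Let $\T$ be the projection of $\Omega$ on the time axis. We assume that $\T$ is an interval. This is no restriction, as different components of $\T$ do not interact. The \emph{lateral boundary} is
\[
\Gamma:=\partial\Omega\cap(\T\times\R^d).
\]
It may contain horizontal pieces and may have positive Lebesgue measure. For open $A\subset\R^{1+d}$ and $s<t$, let
\[
P^A_{t,s}f(x):=\E^{(t,x)}[f(X_{t-s});\ \tau_A>t-s]=\int G_A(t,x;s,y)f(y)\,dy .
\]
We write $u(t):=u(t,\cdot)$. We call $u\ge0$ a \emph{flow in $A$ after time $a$} if $u(t)=P^A_{t,s}u(s)$ for all $a<s<t$. The following definition isolates two properties of the kernels of \cite[Theorem~1.1 and Lemma~3.5]{ABR}.

\begin{definition}
A \emph{kernel function} with pole $\xi=(t_0,Q)\in\Gamma$ is a finite flow $u$ in $\Omega$ after time $t_0$, extended by $0$ to $t\le t_0$, such that $u(t)\to0$ locally uniformly on $\R^d\setminus\{Q\}$ as $t\downarrow t_0$. We let $\K_\xi$ be the cone of these functions and $\dim\K_\xi$ the dimension of its linear span.
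\end{definition}

\begin{theorem}\label{th:main}
Let $N_0:=\lceil d/\alpha\rceil+1$.
\begin{enumerate}
\item[(a)] For every open $\Omega$ and every $\xi\in\Gamma$, the cone $\K_\xi$ is generated by at most $N_0$ linearly independent functions.
\item[(b)] For all $d$ and $\alpha$, there exist an open set $\Omega$, whose complement is compact and Lebesgue null, and a point $\xi\in\Gamma$ with $\dim\K_\xi=N_0$.
\end{enumerate}
\end{theorem}

For instance, the largest multiplicity for $\alpha=1$ is $d+1$. We normalize the generators $M$ of $\K_\xi$ by $\int_{t_0}^{t_0+1}\!\int M\,dx\,dt=1$ and call them the \emph{parabolic Martin kernels} at $\xi$. Let $\Gamma_k:=\{\xi\in\Gamma:\dim\K_\xi\ge k\}$, and define the \emph{lateral Poisson kernel} $J_A(t,x;s,y):=P^A_{t,s}[\nu(\cdot-y)](x)$.

\begin{theorem}\label{th:repr}
The sets $\Gamma_k$ are Borel, and the parabolic Martin kernels can be enumerated as $M_k(\cdot\,;\xi)$, $\xi\in\Gamma_k$, in a Borel way. Let $u$ be caloric in $\Omega$ and $a\in\T$. There are unique nonnegative measures $\mu_k$ on $\Gamma_k\cap([a,\infty)\times\R^d)$ such that for all $(t,x)\in\Omega$ with $t>a$,
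\begin{equation}\label{eq:repr}
u(t,x)=P^\Omega_{t,a}u(a)(x)+\int_a^t\!\!\int J_\Omega(t,x;s,y)(u\one_{\Omega^c})(s,y)\,dy\,ds+\sum_{k=1}^{N_0}\int M_k(t,x;\xi)\,\mu_k(d\xi).
\end{equation}
The measures which occur are exactly those with $\int_{\{s\le t\}}(1+|Q|)^{-d-\alpha}\mu_k(ds\,dQ)<\infty$ for all $t\in\T$.
\end{theorem}

A weak interior condition at a point restores uniqueness there.

\begin{proposition}\label{pr:one}
Let $\xi=(t_0,Q)\in\Gamma$ and $0<\kappa\le1$. Suppose that for a sequence of radii $r\to0$ there are points $x_r$ with $|x_r-Q|\le r$ and $(t_0,t_0+r^\alpha)\times B(x_r,\kappa r)\subset\Omega$. Then $\dim\K_\xi=1$, and for $t>t_0$, pointwise and in $L^1(dx)$,
\[
M_1(t,x;\xi)=\lim_{\substack{\Omega\ni(s,y)\to\xi\\ s\ge t_0}}\ \frac{G_\Omega(t,x;s,y)}{\int_{t_0}^{t_0+1}\!\int G_\Omega(t',x';s,y)\,dx'\,dt'} .
\]
\end{proposition}

In Lipschitz cylinders the condition holds at all points of $\Gamma$. We thus recover the existence of the kernel in \cite[Theorem~1.1]{ABR} and the representation in \cite[Theorems~6.3 and 6.4]{ABR}. We do not address the H\"older estimates of \cite{ABR} or traces at the time $\inf\T$.

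Here is an informal explanation of the number $N_0$. Put $n=d/\alpha$, and call the integral of a solution over a time slab a \emph{pulse}. From far away, a pulse looks like a point source. Kernel functions are integrable near the pole, so their accumulated pulse has to grow from $0$, that is, by an infinite factor. An annulus $\{|x|^\alpha\approx t/\eps\}$ kept in $\Omega$ until time $t$ multiplies the pulse by $1+c\eps$, and it sends a fraction $\eps^{n+2}$ back to the center. To keep $N$ solutions apart, up to an error $\delta$, one needs consecutive pulses of relative sizes $1,\delta,\dots,\delta^{N-1}$, and so $\delta^N\gtrsim\eps^{n+2}$. Along a sequence of scales we need $\sum\eps=\infty$ and $\sum\delta<\infty$, which is possible exactly when $N<n+2$.

We use no boundary Harnack principle, but several of our tools have known antecedents. Lemma~\ref{lem:local} is a local bound with a tail integrable in time, of the kind obtained by Kassmann and Weidner \cite{KaW}. We prove it by averaging Poisson kernels of balls, as in \cite{BKK}. Counting minimal functions by means of disjoint sets is classical for the Laplacian, see \cite{AHL} and its references. The choice of radii in Lemma~\ref{lem:ladder} resembles the box method of Bass and Burdzy \cite{BB}. Theorem~\ref{th:repr} relies on the abstract Martin theory of Kunita and Watanabe \cite{KW} and on Brelot's notion of a pole \cite{Br}.

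Section~\ref{sec:prelim} collects notation and local estimates. The two parts of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. In Section~\ref{sec:repr} we prove Theorem~\ref{th:repr} and Proposition~\ref{pr:one}.

\section{Preliminaries}\label{sec:prelim}

All sets and functions are Borel. Constants, including those implied by $\lesssim$, $\approx$, and $O(\cdot)$, depend only on $d$ and $\alpha$, unless we say otherwise. On $\R^d$ we write $\ip fg:=\int fg$ and $\|f\|:=\int|f|$. We let
\[
n:=d/\alpha,\qquad \phi_R(x):=(1+R^{-1/\alpha}|x|)^{-d-\alpha},\qquad\phi:=\phi_1 .
\]

\subsection{Potential theory}
Let $P_t$ be the semigroup of $X$ and $p_t$ its kernel. By \cite{BG60}, $p_t\approx t^{-n}\phi_t$, and $p_t(x)/\nu(x)\to t$ as $|x|\to\infty$. The following bounds are then immediate:
\begin{equation}\label{eq:phi}
P_t\phi_R\lesssim\phi_R\ \ (t\le4R),\qquad \phi_R(x+y)\ge\phi_R(x)\phi_R(y),\qquad \nu(x-y)\gtrsim R^{-1-n}\phi_R(x)\phi_R(y).
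\end{equation}
Let $A\subset\R^{1+d}$ be open and $p(t,x):=p_t(x)\one_{t>0}$. We use the version of $G_A$ given by Hunt's formula, $G_A(z;\zeta):=p(z-\zeta)-\E^zp(\dot X_{\tau_A}-\zeta)$ for $z,\zeta\in A$, and $0$ otherwise. For $(s,y)\in A$, the function $G_A(\cdot\,;s,y)$ is a nonzero flow in $A$ after time $s$.

We have $P^A_{t,s}P^A_{s,r}=P^A_{t,r}$ and $P^A_{t,s}\le P_{t-s}$. If $f$ is a flow in $A$ after time $a$, then $\|f(t)\|$ is therefore nonincreasing. By the strong Markov property,
\begin{equation}\label{eq:stop}
f(t,x)=\E^{(t,x)}[f(\dot X_\sigma);\ \sigma<\tau_A]
\end{equation}
for all $s\in(a,t)$ and stopping times $\sigma\le t-s$. The L\'evy system of $X$ gives the Ikeda--Watanabe formula: for $f\ge0$ and $(t,x)\in A$,
\begin{equation}\label{eq:IW}
\E^{(t,x)}[f(\dot X_{\tau_A});\ \tau_A\le t-s,\ X_{\tau_A}\ne X_{\tau_A-}]=\int_s^t\!\!\int J_A(t,x;r,y)(f\one_{A^c})(r,y)\,dy\,dr .
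\end{equation}
If $B$ is a ball, then $X$ leaves $B$ by a jump, and by \eqref{eq:phi},
\begin{equation}\label{eq:Jlow}
J_{\R\times B}(t,x;r,y)\gtrsim(\inf\nolimits_B\phi)\,\phi(y)\,\PP^{(t,x)}(\tau_{\R\times B}>t-r).
\end{equation}
Finally, bounded caloric functions are locally H\"older continuous, with bounds in terms of their supremum norm \cite[Theorem~4.14]{CK}.

\subsection{Local estimates}
\begin{lemma}\label{lem:local}
Let $f\ge0$, $0<h\le r^\alpha$, and $Z_\rho:=(t-h,\infty)\times B(x,\rho)$. If $f(t,x)\le\E^{(t,x)}f(\dot X_{\tau_{Z_\rho}})$ for all $\rho\in(r/4,r/2)$, then
\[
f(t,x)\lesssim h^{-n}\int_{B(x,r/2)}f(t-h,y)\,dy+\int_{t-h}^t\!\int\frac{f(s,y)}{(r+|x-y|)^{d+\alpha}}\,dy\,ds .
\]
\end{lemma}
\begin{proof}
We may assume that $x=0$ and $r=1$. Exits through the bottom of $Z_\rho$ give the first term. By \cite[Theorem~1.1]{CKS}, the Dirichlet heat kernel of $B=B(0,\rho)$ satisfies $p^B_s(0,y)\lesssim s^{-1/2}(\rho-|y|)^{\alpha/2}p_s(y)$ for $s\le1$. If $|y|>\rho/2$, this is $\lesssim(\rho-|y|)^{\alpha/2}$. Hence, for $|y|>\rho$ and $t-s\le1$,
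\[
J_{\R\times B}(t,0;s,y)\lesssim\big(1+(|y|-\rho)^{-\alpha/2}\big)\phi(y).
\]
We insert this in \eqref{eq:IW} and average over $\rho$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $u\colon\R^{1+d}\to[0,\infty]$ have the mean value property in $\Omega$ and be finite a.e.\ in $\Omega$. Then $s\mapsto\ip{u(s)}\phi$ is locally integrable on $\T$, and $u$ is finite and continuous in $\Omega$.
\end{lemma}
\begin{proof}
Each time in $\T$ has a neighborhood $I$ with $I\times B,\ I\times B'\subset\subset\Omega$ for two disjoint balls $B,B'$. As in \cite[Lemma~5.13]{ABR}, the first claim follows by using \eqref{eq:IW} and \eqref{eq:Jlow} in both cylinders.

In a cylinder $Z\subset\subset\Omega$, write $u=u_k+u_k'$, where $u_k(z):=\E^z\min(u,k)(\dot X_{\tau_Z})$ and $u'_k(z):=\E^z(u-k)_+(\dot X_{\tau_Z})$. The functions $u_k$ are bounded and caloric, so continuous, in $Z$. Furthermore, $u_k'\le u$, and $u_k'\to0$ where $u$ is finite. By Lemma~\ref{lem:local}, averaged over $h\in(r^\alpha/2,r^\alpha)$, and dominated convergence, $u_k'\to0$ locally uniformly in $Z$.
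\end{proof}

\begin{lemma}\label{lem:flow}
Let $f$ be a flow in an open set after time $a$, with $\int_a^b\ip{f(s)}\phi\,ds<\infty$ for some $b>a$. Let $\varrho\ge0$, and assume that $f(s)\to0$ in $L^1_{\rm loc}(\{|x|>\varrho\})$ as $s\downarrow a$. Then $I(t):=\int_a^t\|f(s)\|\,ds$ is finite, and
\begin{equation}\label{eq:flow}
f(t,x)\lesssim I(t)\max\{t-a,(|x|-\varrho)_+^\alpha\}^{-1-n},\qquad t>a .
\end{equation}
If $\varrho\le1$ and $t-a\le4$, then $I(t)\lesssim\int_a^t\ip{f(s)}\phi\,ds$.
\end{lemma}
\begin{proof}
Let $r^\alpha$ be the maximum in \eqref{eq:flow}. By \eqref{eq:stop}, Lemma~\ref{lem:local} applies with every $h<t-a$. If $r^\alpha=t-a$, we average over $h\in(r^\alpha/2,r^\alpha)$. Otherwise we let $h\uparrow t-a$. In both cases,
\[
f(t,x)\lesssim\int_a^t\!\!\int f(s,y)(r+|x-y|)^{-d-\alpha}\,dy\,ds,
\]
which gives \eqref{eq:flow}. For $|x|>R\ge2\varrho$ we have $r+|x-y|\gtrsim|x|+|y|$. If $S\ge R^\alpha$, then
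\[
\int_{|x|>R}\phi_S(x)(|x|+|y|)^{-d-\alpha}\,dx\lesssim\min\{R^{-\alpha},S^n|y|^{-d-\alpha}\}\lesssim R^{-\alpha}\phi_S(y).
\]
Thus $\int_a^b\!\int_{|x|>R}f\phi_S\le C(b-a)R^{-\alpha}\int_a^b\!\int f\phi_S<\infty$. Taking $R^\alpha\ge2C(b-a)$ and letting $S\to\infty$, we get $I(b)\le2\int_a^b\!\int_{|x|\le R}f$. Since $\|f(s)\|$ is nonincreasing, $I$ is finite. The last bound therefore holds for every $b>a$, which proves the final claim.
\end{proof}

\begin{lemma}\label{lem:kernel}
Every kernel function $u$ with pole $(0,0)\in\Gamma$ is singular caloric, is continuous in $\Omega$, and satisfies the assumptions of Lemma~\ref{lem:flow} with $a=\varrho=0$.
\end{lemma}
\begin{proof}
Let $(t,x)\in U\subset\subset\Omega$ and $0<s<t$. Since $u=0$ off $\Omega$, \eqref{eq:stop} gives
\[
u(t,x)=\E^{(t,x)}[u(\dot X_{\tau_U});\ \tau_U\le t-s]+P^U_{t,s}u(s)(x).
\]
The last term tends to $0$ as $s\downarrow0$, because the pole is not in $\overline U$. So $u$ is caloric, and Lemma~\ref{lem:cont} applies.
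\end{proof}

\section{The upper bound for the multiplicity}\label{sec:upper}

In this section we prove Theorem~\ref{th:main}(a). We assume that $\xi=(0,0)$.

\subsection{Disjoint flows}
For $u,u'\in\K_\xi$, the decreasing limit $\lim_{s\downarrow0}P^\Omega_{t,s}\min\{u(s),u'(s)\}$ is the greatest common minorant of $u$ and $u'$ in $\K_\xi$. So $\K_\xi-\K_\xi$, ordered pointwise, is an Archimedean vector lattice with positive cone $\K_\xi$. Such a lattice is either isomorphic to some $\R^k$ with the coordinate order, or it contains infinitely many disjoint nonzero positive elements \cite[Section~26]{LZ}. It thus suffices to bound the dimension.

Suppose that $\dim\K_\xi\ge N\ge2$. Take nonzero $u_1,\dots,u_N\in\K_\xi$ which are disjoint in the lattice sense, and let
\[
u:=\sum_iu_i,\qquad A_i:=\{z\in\Omega:2u_i(z)>u(z)\},\qquad w_i(t):=\lim_{s\downarrow0}P^{A_i}_{t,s}u(s),\qquad w:=\sum_iw_i.
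\]
The sets $A_i$ are open and pairwise disjoint. They are nonempty, for otherwise $u_i\le\sum_{j\ne i}u_j$. The limit is decreasing, so $w_i\le u$ is a flow in $A_i$, to which Lemma~\ref{lem:flow} applies. For $\sigma:=\min\{\tau_{A_i},t-s\}$, \eqref{eq:stop} gives
\begin{equation}\label{eq:mv}
u_j(t,x)=\E^{(t,x)}u_j(\dot X_\sigma),\qquad j=1,\dots,N.
\end{equation}
The function $2u_i-u$ is nonpositive off $A_i$ and does not exceed $u$. Hence $w_i\ge2u_i-u$, and there is $t_*>0$ with $\|w_i(t_*)\|>0$ for all $i$. For $0<s<t_*$, define
\[
v_i(s,y):=\frac{\int G_{A_i}(t_*,x;s,y)\,dx}{\|w_i(t_*)\|},\qquad
F(s):=\sum_i\iint(u\one_{A_i^c})(s,x)\,\nu(x-y)\,v_i(s,y)\,dx\,dy .
\]
For every flow $f$ in $A_i$, the pairing $\ip{f(s)}{v_i(s)}$ does not depend on $s$, and $\ip{w_i(s)}{v_i(s)}=1$. By \eqref{eq:mv} and \eqref{eq:IW}, integrated in $x$ at $t=t_*$,
\begin{equation}\label{eq:Ffin}
\int_0^{t_*}F(s)\,ds\le\sum_i\frac{\|u(t_*)\|}{\|w_i(t_*)\|}<\infty .
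\end{equation}
For $s<s'$ we have $v_i(s)\le P_{s'-s}v_i(s')$ a.e. So by \eqref{eq:phi}, if $s\le s'\le s+4R$ and $j\ne i$, then
\begin{equation}\label{eq:key}
\ip{v_i(s)}{\phi_R}\lesssim\ip{v_i(s')}{\phi_R},\qquad
\ip{w_j(s')}{\phi_R}\ip{v_i(s)}{\phi_R}\lesssim R^{1+n}F(s').
\end{equation}

We may multiply $u$ and all $w_i$ by a constant and divide all $v_i$ by it, without changing $F$. We may also \emph{rescale}: replace $u$ by $\rho^{1+n}u(\rho t,\rho^{1/\alpha}x)$, likewise $w_i$, and $v_i$ by $\rho^{-1}v_i(\rho t,\rho^{1/\alpha}x)$. This preserves the pairings and the integrals of $\|w_i\|$ and $F$ over corresponding time intervals.

\subsection{Choice of the time window}
For the rest of the section we let $N:=\lceil n\rceil+2$ and seek a contradiction. The parameter $\eps\in(0,1)$ will be taken small. No constant depends on it.

\begin{lemma}\label{lem:window}
After a normalization and renumbering, there are $b\in(0,t_*)$, an interval $W\subset(0,b]$, and $g=2^{-\Lambda}$ with an integer $\Lambda\ge1$, such that, with $m:=\|w_N\|$,
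\begin{equation}\label{eq:W}
\int_0^b\|w\|\le1,\qquad\int_W\frac{dt}t\le\log\frac1g,\qquad\int_Wm=\frac g2,
\end{equation}
and for all $t\in W$ and $0\le s\le t$,
\begin{equation}\label{eq:W2}
\int_s^t\Big(\|w\|+\frac F\eps\Big)\lesssim\int_s^t\ip{w_N}{\phi_t}+g,\qquad\int_{t/4}^tF\lesssim\eps g .
\end{equation}
\end{lemma}
\begin{proof}
Choose $b'<t_*$ with $\int_0^{b'}F\le\eps$, and arrange that $\int_0^{b'}\|w\|=1$ and $\int_0^{b'}m\ge1/N$. The function $t\mapsto\int_0^t(3Nm-\|w\|-F/\eps)$ is positive at $b'$. Let $b>0$ maximize it on $[0,b']$. Then
\begin{equation}\label{eq:sun}
\int_s^b\Big(\|w\|+\frac F\eps\Big)\le3N\int_s^bm,\qquad0\le s\le b .
\end{equation}
For $0<\gamma<\int_0^bm$, define $\sigma_\gamma$ by $\int_{\sigma_\gamma}^bm=\gamma$. For larger $\gamma$, let $\sigma_\gamma:=0$. Consider the condition $\sigma_{2g}<2g\sigma_g$ for $g\in\{\frac12,\frac14,\dots\}$. It holds for the largest such $g$ with $g<\int_0^bm$, and it fails for all small $g$, since $\sigma_{2g}\to b$. Take the smallest $g$ which satisfies it, and let $W:=[\sigma_g,\sigma_{g/2}]$. By minimality, $\sigma_g\ge g\sigma_{g/2}$, so \eqref{eq:W} holds.

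By \eqref{eq:flow}, $w_N(s,x)\lesssim|x|^{-d-\alpha}$ for $s\le b$. Hence
\begin{equation}\label{eq:tail}
\int_{|x|^\alpha>R}w_N(s,x)\,dx\le C_0/R,\qquad R>0,
\end{equation}
and $m(s)\lesssim\ip{w_N(s)}{\phi_t}+1/t$. For $t\in W$ we have $\sigma_{2g}<2gt\le t$. Splitting the integral at $\sigma_{2g}$, we get $\int_s^bm\lesssim\int_s^t\ip{w_N}{\phi_t}+g$. If $g\le1/8$, then $t/4>\sigma_{2g}$, so in any case $\int_{t/4}^bm\le8g$. Now \eqref{eq:W2} follows from \eqref{eq:sun}.
\end{proof}

\subsection{A hierarchy of sizes}
The next lemma is the main step. It says that the relevant parts of $w_1,\dots,w_{N-1}$ are bounded by successive powers of $g$.

\begin{lemma}\label{lem:ladder}
Let $\eps$ be small enough. Fix $t\in W$ and rescale so that $t=4$. The indices $1,\dots,N-1$ can be ordered so that
\[
\big\langle\min\{w_i(s),Cg^i\phi\},v_i(s)\big\rangle\ge\tfrac12,\qquad1\le s\le4,\quad1\le i\le N-1 .
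\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $S_i(s):=\int_s^4\ip{w_i}\phi$ and $S:=\sum_{i\le N}S_i$. The function $S$ is continuous and strictly decreasing, and $S(0)\le1$. For $l=0,1,\dots$, define $s_l$ by $S(s_l)=a_l:=2^{-l}S(0)$. By \eqref{eq:W2}, $S\le C_1(S_N+g)$ with some $C_1\ge1$. For $i<N$, we say that $l$ has \emph{type} $i$ if
\[
(S-S_i)(s_l)<a_l/(2C_1).
\]
Each $l$ has at most one type, and if it has one, then $a_l<2C_1g$.

Let $L:=N\Lambda$. Let $l_i$ be the least $l<L$ such that $l,l+1,\dots,l+\Lambda$ all have type $i$, and put $l_i:=L$ if there is none. Order the indices so that $l_1\le\dots\le l_{N-1}$. Those $l_i$ which are smaller than $L$ differ by more than $\Lambda$, and $a_L\le g^N$. Therefore
\begin{equation}\label{eq:ali}
a_{l_i}\lesssim g^i .
\end{equation}

\textbf{Step 2.} Fix $i<N$, and let $q_l:=a_l\ip{v_i(s_l)}\phi>0$ for $l\ge1$. If $l$ is not of type $i$, then by \eqref{eq:key} and \eqref{eq:W2},
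\[
q_l\lesssim(S-S_i)(s_l)\ip{v_i(s_l)}\phi\lesssim\int_{s_l}^4F\lesssim\eps(a_l+g).
\]
For $1\le l<l_i$, let $r=r(l)\in[0,\Lambda]$ be the least integer such that $l+r$ is not of type $i$. By \eqref{eq:key},
\[
q_l\lesssim2^rq_{l+r}\lesssim\eps(2^{-l}+2^{r-\Lambda}).
\]
Two values of $l$ with the same $r(l)=r$ differ by at least $r+1$. So there are at most $1+L/(r+1)\le1+N(\Lambda-r+1)$ of them. With $\beta:=\min\{1,\alpha\}/(1+d+\alpha)$, it follows that
\begin{equation}\label{eq:sumq}
\sum_{1\le l<l_i}q_l^\beta\lesssim\eps^\beta .
\end{equation}
We take $\eps$ so small that this sum is at most $1$.

\textbf{Step 3.} Let $\varrho_0:=0$ and $f_0:=w_i$. For $1\le l<l_i$, let $\varrho_l:=\varrho_{l-1}+q_l^\beta\le1$ and
\[
f_l(s):=P^{A_i}_{s,s_l}\big[\one_{B(0,\varrho_l)}f_{l-1}(s_l)\big]\le w_i(s),\qquad s>s_l .
\]
Since $\int_{s_{l-1}}^{s_l}\ip w\phi=a_l$, Lemma~\ref{lem:flow} yields
\begin{equation}\label{eq:fl}
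f_{l-1}(s_l,x)\lesssim a_l\max\{s_l-s_{l-1},(|x|-\varrho_{l-1})_+^\alpha\}^{-1-n}.
\end{equation}
For $|x|\ge\varrho_l$, we have $|x|-\varrho_{l-1}\ge q_l^\beta(1+|x|)/3$, and so $f_{l-1}(s_l,x)\lesssim a_lq_l^{-\beta(d+\alpha)}\phi(x)$. Thus
\[
\ip{f_{l-1}}{v_i}-\ip{f_l}{v_i}\lesssim q_l^{1-\beta(d+\alpha)}\le q_l^\beta .
\]
By \eqref{eq:sumq}, for small $\eps$ all the pairings $\ip{f_l}{v_i}$ are at least $1/2$. Using \eqref{eq:fl} for all $x$, we then get $1\lesssim q_l(s_l-s_{l-1})^{-1-n}$, so $s_l-s_{l-1}\lesssim q_l^\beta$.

Now let $l:=\max\{l_i-1,0\}$. By \eqref{eq:sumq} again, $s_l\le1/2$ for small $\eps$. Lemma~\ref{lem:flow} and \eqref{eq:ali} give $f_l(s)\lesssim a_l\phi\lesssim g^i\phi$ for $1\le s\le4$. Since $f_l\le w_i$, the lemma follows.
\end{proof}

\subsection{Conclusion}
For $t\in W$, let $\lambda(t):=tm(t)/g$. By \eqref{eq:W}, $g\lambda(t)\le1$ and
\begin{equation}\label{eq:half}
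\int_W\lambda(t)\,\frac{dt}t=\frac12 .
\end{equation}

\begin{lemma}\label{lem:one}
Let $t\in W$, $0<\lambda\le\lambda(t)$, $i<N$, and $s\le3t/4$. Then
\begin{equation}\label{eq:v}
\ip{v_i(s)}{\phi_{t/(\lambda g)}}\lesssim\eps\lambda^{-2-n}(t/g)^{1+n}.
\end{equation}
Furthermore, $\lambda(t)^{2+n}\lesssim\eps g^{N-2-n}$.
\end{lemma}
\begin{proof}
Let $R:=t/(\lambda g)\ge t$. For $s'\le t$ we have $m(s')\ge1/R$. By \eqref{eq:tail} with $2C_0R$ in place of $R$, we get $\ip{w_N(s')}{\phi_R}\gtrsim1/R$. So \eqref{eq:key} gives $\ip{v_i(s)}{\phi_R}\lesssim R^{2+n}F(s')$ for $s'\in[3t/4,t]$. Averaging over $s'$ and using \eqref{eq:W2}, we obtain \eqref{eq:v}.

Next, rescale so that $t=4$. By Lemma~\ref{lem:ladder} and \eqref{eq:v},
\[
1\lesssim g^{N-1}\ip{v_{N-1}(1)}\phi\lesssim\eps\lambda(t)^{-2-n}g^{N-2-n}.\qedhere
\]
\end{proof}

This will suffice if $n$ is not an integer. Otherwise we also need to know that $\lambda(t)$ cannot stay large over many scales. Given $\lambda\in(0,1]$, we write $x\preceq y$ if $x\le(2/\lambda)^Cy$ with a constant $C$.

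\begin{lemma}\label{lem:two}
Let $n$ be an integer, so that $N=n+2$. Let $0<\lambda\le1$ and $T\ge1$. If $t,Tt\in W$ and $\lambda(t),\lambda(Tt)\ge\lambda$, then $T\preceq1$ or $g^{-1/N}\preceq T$.
\end{lemma}
\begin{proof}
We may assume that $T\ge4$ and $t=4$. We order the indices as in Lemma~\ref{lem:ladder}, let $k:=N-1=n+1\ge2$, and consider $i\in\{k-1,k\}$. By \eqref{eq:v},
\begin{equation}\label{eq:v2}
\ip{v_i(s)}{\phi_{1/g}}\lesssim\lambda^{-N}g^{-k}\quad(s\le3),\qquad
\ip{v_i(s)}{\phi_{T/g}}\preceq T^kg^{-k}\quad(s\le3T).
\end{equation}
Let $B:=B(0,r)$, where $r^{d+\alpha}=C_2\lambda^{-N}/g$ and $C_2\ge1$ is a large constant. If $r^\alpha>1/g$, then $g^{-n}<C_2\lambda^{-N}$, and $T\le1/g\preceq1$ by \eqref{eq:W}. So assume that $r^\alpha\le1/g$. Then
\begin{equation}\label{eq:out}
\phi(x)\le|x|^{-d-\alpha}\lesssim r^{-d-\alpha}\phi_{1/g}(x),\qquad x\notin B .
\end{equation}

By \eqref{eq:W2}, there is $s_0\in[1,2]$ with $F(s_0)\lesssim g$. Let $h_i:=\one_B\min\{w_i(s_0),Cg^i\phi\}$. By \eqref{eq:v2} and \eqref{eq:out}, $\ip{g^i\phi\one_{B^c}}{v_i(s_0)}\lesssim1/C_2$. We can thus fix $C_2$ so that $\ip{h_i}{v_i(s_0)}\ge1/4$. Clearly, $\|h_k\|\lesssim g^k$. Lemma~\ref{lem:ladder} gives $\ip{v_k(s_0)}\phi\gtrsim g^{-k}$, so $\ip{w_{k-1}(s_0)}\phi\lesssim g^{k+1}$ by \eqref{eq:key}. Hence also $\|h_{k-1}\|\lesssim r^{d+\alpha}g^{k+1}\preceq g^k$.

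For $s\in[T,2T]$, let $f_i(s):=P^{A_i}_{s,s_0}h_i$. Then $f_i(s)\le w_i(s)$ and $\ip{f_i(s)}{v_i(s)}\ge1/4$. From $f_i(s)\le P_{s-s_0}h_i$ and \eqref{eq:out}, we get
\[
f_i(s)\preceq g^kT^{-n}\ \text{ on }\R^d,\qquad f_i(s)\preceq g^{k+1}T\phi_{T/g}\ \text{ off }2B .
\]
By \eqref{eq:v2}, $\int_{(2B)^c}f_i(s)v_i(s)\preceq gT^N$. So either $1\preceq gT^N$, and we are done, or $\int_{2B}f_i(s)v_i(s)\ge1/8$ for both $i$ and all $s\in[T,2T]$. Assume the latter. By \eqref{eq:phi} and \eqref{eq:v2}, a.e.\ on $2B$,
\[
v_{k-1}(s)\le P_{3T-s}v_{k-1}(3T)\lesssim T^{-n}\ip{v_{k-1}(3T)}{\phi_{T/g}}\preceq Tg^{-k}.
\]
Therefore $\int_{2B}w_{k-1}(s)\succeq g^k/T$. The uniform bound for $f_k$ gives $\int_{2B}v_k(s)\succeq T^ng^{-k}$. Since $\nu(x-y)\succeq g$ for $x,y\in2B$, it follows that $F(s)\succeq gT^{n-1}$. But $\int_T^{2T}F\lesssim g$ by \eqref{eq:W2} at the time $4T$. Thus $T^n\preceq1$.
\end{proof}

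\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(a)}]
If $n$ is not an integer, then $N>n+2$. By \eqref{eq:half}, \eqref{eq:W}, and Lemma~\ref{lem:one},
\[
1\lesssim(\eps g^{N-2-n})^{1/(2+n)}\log(1/g)\lesssim\eps^{1/(2+n)},
\]
which is false for small $\eps$.

If $n$ is an integer, then $\lambda(t)\le C\eps^{1/N}\le1$ on $W$. By \eqref{eq:W}, $W$ is covered by $N$ intervals of the form $[a,ag^{-1/N}]$. In each of them, fix a point $t$ of $E_\lambda:=\{t\in W:\lambda(t)\ge\lambda\}$, if there is one. By Lemma~\ref{lem:two}, for every other point $t'\in E_\lambda$ of that interval, $|\log(t'/t)|$ is within $C\log(2/\lambda)$ of $0$ or of $N^{-1}\log(1/g)$. Hence $\int_{E_\lambda}dt/t\lesssim\log(2/\lambda)$, and \eqref{eq:half} gives
\[
1\lesssim\int_0^{C\eps^{1/N}}\log(2/\lambda)\,d\lambda .
\]
This is again false for small $\eps$. So $\dim\K_\xi\le\lceil n\rceil+1$.
\end{proof}

\section{Sharpness}\label{sec:lower}

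In this section $N:=N_0$, so that $N<n+2$. The complement of our set will consist of perforated horizontal plates. We follow $N$ solutions at once, as one function with values in $\R^N_+:=[0,\infty)^N$. For $a\in\R^N$, we let $|a|$ be the $\ell^1$ norm and $\hat a:=a/|a|$. The coordinate vectors are $e_1,\dots,e_N$.

\subsection{Schemes and pulses}
A \emph{scheme} consists of times $0=t_0<\dots<t_p=T$ and \emph{filters} $\theta_0,\dots,\theta_p\colon\R^d\to[0,1]$ with bounded supports. Its solution with datum $f\in L^1(\R^d;\R^N_+)$ is given by $u(0-):=f$,
\[
u(t_j):=\theta_ju(t_j-),\qquad u(t):=P_{t-t_j}u(t_j)\quad\text{for }t_j<t<t_{j+1}.
\]
If we cut $[0,T]$ at some of the times $t_j$ and integrate $u$ over each resulting slab, we get a finite sequence of vectors in $\R^N_+$, called \emph{pulses}. They depend continuously on $f\in L^1$, and they are invariant under the \emph{dilation} $u\mapsto R^{-d-\alpha}u(t/R^\alpha,x/R)$.

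A finite sequence $\ba$ of vectors is \emph{attainable} from $f$ if it is a limit of sequences of pulses of schemes with datum $f$. For unit vectors $c_i\in\R^N_+$, we say that the \emph{state}
\[
[\,\ba\mid c_1,\dots,c_k\,]
\]
is attainable if there are attainable sequences $(\ba^m,b_1^m,\dots,b_k^m)$ such that $\ba^m\to\ba$, and the sums $S^m_i:=b_i^m+\dots+b_k^m$ satisfy $0\ne S_i^m\to0$ and $\hat S_i^m\to c_i$. The sequence $\ba$ may be empty. For $k=0$, the state is just $\ba$. Attainability is preserved under limits, and under replacing neighboring entries of $\ba$ by their sum.

\begin{lemma}\label{lem:seed}
Let a scheme with datum $f$ have pulses $\bb$, where $T=0$ and empty $\bb$ are allowed. Let $E_1,\dots,E_k$ be disjoint bounded sets with $z_i:=\int_{E_i}u(T-)\ne0$. Then $[\,\bb\mid\hat z_1,\dots,\hat z_k\,]$ is attainable from $f$.
\end{lemma}
\begin{proof}
Use the filter $\sum_i\gamma^i\one_{E_i}$ at time $T$, and the indicator of $\bigcup_{i>j}E_i$ at time $T+jh$, $j=1,\dots,k$. By the strong continuity of $P_t$ on $L^1$, the $j$th new pulse, divided by $h$, tends to $\sum_{i\ge j}\gamma^iz_i$ as $h\to0$. We then let $\gamma\to0$.
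\end{proof}

The next lemma shows that a remote region collects all the pulses emitted after it is opened.

\begin{lemma}\label{lem:far}
Let $a_1,\dots,a_k$ be the last $k$ pulses of a scheme, and let $S_i:=a_i+\dots+a_k$. Let $U_1,\dots,U_k$ be disjoint bounded sets at positive distance from $0$, and let $0\le h_i\le\nu\one_{U_i}$. For large $R$, one can change the filters, enlarging their supports only within $\bigcup_iRU_i$, so that the new solutions $u_R$ have the following properties as $R\to\infty$: their pulses tend to the original ones, and
\[
R^{d+\alpha}u_R(T,R\,\cdot)\to\sum_iS_ih_i\quad\text{in }L^1 .
\]
\end{lemma}
\begin{proof}
Let $s_i$ be the time at which the pulse $a_i$ begins. For $j<p$, add to $\theta_j$ the indicators of those $RU_i$ for which $s_i<t_j$. Replace $\theta_p$ by $\sum_i(h_i/\nu)(\cdot/R)$. It suffices to show by induction on $j$ that $u_R(t_j-)\to u(t_j-)$ in $L^1$, and that
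\[
R^{d+\alpha}u_R(t_j-,R\,\cdot)\to\nu\int_{s_i}^{t_j}\!\!\int u\quad\text{in }L^1(U_i),\quad\text{if }s_i<t_j .
\]
Assume this for some $j<p$, and let $h:=t_{j+1}-t_j$. The function $u_R(t_j)$ consists of a near part $\theta_ju_R(t_j-)$ and a far part, carried by the sets $RU_i$ with $s_i<t_j$. The near part has a fixed bounded support and tends to $u(t_j)$. We have $R^{d+\alpha}p_h(Ry-x)\to h\nu(y)$ uniformly for bounded $x$ and $y\in\bigcup_iU_i$. So the near part adds $h\nu\int u(t_j)$ to the rescaled limit on every $U_i$. The far part has mass $O(R^{-\alpha})$, with a constant depending on the data. After rescaling it evolves by $P_{h/R^\alpha}$, which tends strongly to the identity. This gives both claims for $j+1$.
\end{proof}

We may continue the modified scheme by another one, dilated by $R$, multiplying the two filters at the junction. This gives the following \emph{concatenation rule}, with $S_i$ and $h_i$ as above:
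\begin{quote}
If $(\ba,a_1,\dots,a_k)$ is attainable from $f$, and $[\,\bb\mid c_1,\dots,c_l\,]$ is attainable from $\sum_iS_ih_i$, then $[\,\ba,a_1,\dots,a_k,\bb\mid c_1,\dots,c_l\,]$ is attainable from $f$.
\end{quote}

\subsection{Amplification}
We now show that fewer than $n+2$ pulses can be amplified without mixing them.

\begin{lemma}\label{lem:amp}
Let $1\le k<n+2$. If $[\,\ba\mid c_1,\dots,c_k\,]$ is attainable from $f$, then so is $(\ba,K_1c_1,\dots,K_kc_k)$ for all $K_1,\dots,K_k>0$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. It suffices to attain $[\,\ba,K_1c_1\mid c_2,\dots,c_k\,]$.

Let $\eps$ be small and $\delta:=\eps^{(n+2)/k}$. Note that $\delta/\eps\to0$ as $\eps\to0$.

\textbf{Claim.} There is a constant $c_0>0$ with the following property. If $[\,\ba,a\mid c_2,\dots,c_k\,]$ is attainable and $a\ne0$, then so is a state $[\,\ba,a'\mid c'_2,\dots,c'_k\,]$ with
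\[
|a'-(1+c_0\eps)a|\lesssim\delta|a|,\qquad|c_i'-c_i|\lesssim\delta .
\]

By the induction hypothesis, $(\ba,a,\delta|a|c_2,\dots,\delta^{k-1}|a|c_k)$ is attainable. For its last $k$ entries we have
\[
S_1=a+O(\delta|a|),\qquad S_i=\delta^{i-1}|a|(c_i+O(\delta)),\quad2\le i\le k .
\]
Let $U_1:=\{1<\eps|x|^\alpha<2\}$, and define $c_0$ by $\int_{U_1}\nu=c_0\eps$. For $2\le i\le k$, let $U_i:=B(x_i,1)$, where $|x_i|=2\delta^{-(k-i)/(d+\alpha)}$. These balls are at mutual distances $\gtrsim\delta^{-1/(d+\alpha)}$. Since $\delta^{2-k}=\delta^2\eps^{-n-2}=o(\eps^{-1-n})$, they are at distance $\gtrsim\eps^{-1/\alpha}$ from $U_1$.

The datum $f':=\sum_iS_i\nu\one_{U_i}$ has mass $\approx\delta^{k-1}|a|$ on each of the balls. Let it evolve freely for time $1$. The pulse is $b:=\int f'=c_0\eps a+O(\delta|a|)$. For $i\ge2$, consider $z_i:=\int_{U_i}P_1f'$. The ball $U_i$ contributes a positive multiple of $S_i$ of norm $\approx\delta^{k-1}|a|$. The other balls contribute $O(\delta^k|a|)$, and the annulus contributes $O(\eps\cdot\eps^{1+n}|a|)=O(\delta^k|a|)$. Thus $c_i':=\hat z_i=c_i+O(\delta)$. Lemma~\ref{lem:seed} and the concatenation rule prove the claim with $a':=S_1+b$.

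Given $K\ge|a|$, we apply the claim $\lfloor(c_0\eps)^{-1}\log(K/|a|)\rfloor$ times and let $\eps\to0$. The accumulated errors vanish, because $\delta/\eps\to0$. So $[\,\ba,K\hat a\mid c_2,\dots,c_k\,]$ is attainable.

Finally, take $\ba^m$ and $S_i^m$ from the definition of the state $[\,\ba\mid c_1,\dots,c_k\,]$. By the concatenation rule and Lemma~\ref{lem:seed} with $T=0$, the state $[\,\ba^m,S_1^m\mid\hat S_2^m,\dots,\hat S_k^m\,]$ is attainable. By the previous paragraph, for large $m$ we can replace $S_1^m$ by $K_1\hat S_1^m$. We let $m\to\infty$.
\end{proof}

Fix open balls $B_1,\dots,B_N$ with disjoint closures contained in $B(0,1)\setminus\{0\}$. Let $B:=\bigcup_iB_i$ and $f_i:=\nu\one_{B_i}$.

\begin{lemma}\label{lem:cycle}
For all $K\ge1$ and $0<\gamma<1/2$, there are $R\ge2$ and a scheme of duration $T\le R^\alpha$, whose filters are indicators of open subsets of $B(0,R)$, such that the solution $(u_1,\dots,u_N)$ with datum $(f_1,\dots,f_N)$ satisfies
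\[
\int_0^T\|u_i\|\lesssim K\gamma^{-N},\qquad\big|K^{-1}R^{d+\alpha}u_i(T,Rx)-f_i(x)\big|\lesssim\gamma\,\nu(x)\one_B(x),\quad x\in\R^d .
\]
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:seed} and~\ref{lem:amp}, the sequence $(K\gamma^{i-N}e_i)_{i=1}^N$ is attainable. So some scheme has $N$ pulses with $S_i=K\gamma^{i-N}(e_i+O(\gamma))$. We apply Lemma~\ref{lem:far} with slightly larger balls $U_i\supset\overline{B_i}$ and $h_i:=\gamma^{N-i}\nu\one_{U_i}$. The rescaled final value tends in $L^1$ to $K\sum_i(e_i+O(\gamma))\nu\one_{U_i}$.

Fix $h\le1/2$ with $|P_h(\nu\one_{U_i})-f_i|\le\gamma\nu$ on $B$. We append a free evolution of length $hR^\alpha$, whose pulse is $O(K)$, and the last filter $\one_{RB}$. Since $P_h$ maps $L^1$ boundedly to $L^\infty$, both estimates hold for large $R$. We fix such $R$.

Each of the other filters is a weak$^*$ limit in $L^\infty$ of indicators of open subsets of $B(0,R)$. Suppose that $\one_{E_m}\to\theta$ in this sense and that $\psi_m\to\psi$ in $L^1$. Then $P_t(\one_{E_m}\psi_m)\to P_t(\theta\psi)$ pointwise for $t>0$. The convergence is also locally uniform, by equicontinuity, and holds in $L^1$, by domination. We can therefore replace these finitely many filters by indicators and keep the estimates.
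\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(b)}]
Let $\gamma_j:=2^{-j}\gamma_0$ with small $\gamma_0$, and let $b_j:=2^{-j}\gamma_j^N$ for $j\ge1$. Take the schemes of Lemma~\ref{lem:cycle} for $\gamma=\gamma_j$ and $K=b_j/b_{j+1}$, with their parameters $R_j$ and $T_j$. Put
\[
r_1:=1,\qquad r_{j+1}:=r_j/R_j,\qquad\sigma_j:=\sum_{l\ge j}T_lr_{l+1}^\alpha\le\sum_{l\ge j}r_l^\alpha<\infty .
\]
We dilate the $j$th scheme by $r_{j+1}$ and place it on $[\sigma_{j+1},\sigma_j]$. Let $\mathcal P_j$ be the positive operator which maps its scalar datum to its final value. With $F_j^i:=b_jr_j^{-d-\alpha}f_i(\cdot/r_j)$ and $F_j:=\sum_iF_j^i$, we have
\[
|\mathcal P_jF^i_{j+1}-F^i_j|\lesssim\gamma_jF_j .
\]
As $\sum\gamma_j<\infty$, we get $\mathcal P_j\cdots\mathcal P_{l-1}F_l\lesssim F_j$. By telescoping, the limits $H_j^i:=\lim_l\mathcal P_j\cdots\mathcal P_{l-1}F_l^i$ exist, $\mathcal P_jH^i_{j+1}=H_j^i$, and $|H_j^i-F_j^i|\lesssim\gamma_jF_j$. The $F_1^i$ have disjoint supports, so for small $\gamma_0$ the functions $H_1^1,\dots,H_1^N$ are linearly independent.

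List all the filter times as $t_1>t_2>\dots\to0$, multiplying the filters at the junctions. The filters are indicators of open sets $E_j\subset B(0,1)$ which shrink to the origin. The data $H^i_j$ define linearly independent finite flows $u_1,\dots,u_N$ after time $0$ in the open set
\[
\Omega_0:=\big((0,\infty)\times\R^d\big)\setminus\bigcup_j\big(\{t_j\}\times E_j^c\big),
\]
and $\int_0^{t_1}\|u_i\|\lesssim\sum_jb_j\gamma_j^{-N}<\infty$. For $t_{j+1}<t\le t_j$,
\begin{equation}\label{eq:leak}
u_i(t,x)\le P_{t-t_{j+1}}u_i(t_{j+1})(x)\lesssim\operatorname{dist}(x,E_{j+1})^{-d-\alpha}\int_{t_{j+1}}^t\|u_i\| .
\end{equation}
So $u_i(t)\to0$ locally uniformly off the origin as $t\downarrow0$.

It remains to make $(0,0)$ a lateral boundary point. Let $D:=\overline{B(0,2)}$, and let $\Omega\supset\Omega_0$ be the complement of the compact null set
\[
(\{0\}\times D)\cup\bigcup_j\big(\{t_j\}\times(D\setminus E_j)\big).
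\]
The increasing limits $\tilde u_i(t):=\lim_jP^\Omega_{t,t_j}u_i(t_j)$ are flows in $\Omega$. At time $t_j$, the set $\Omega$ lets through the additional term $\one_{D^c}P_{t_j-t_{j+1}}u_i(t_{j+1})$. By \eqref{eq:leak}, this term is $\lesssim\int_{t_{j+1}}^{t_j}\|u_i\|$. Summing over $j$, we get
\[
0\le\tilde u_i(t)-u_i(t)\lesssim\int_0^t\|u_i\| .
\]
Hence $\tilde u_i\in\K_{(0,0)}$. If $\sum_i\beta_i\tilde u_i=0$, then $\sum_i\beta_iu_i(s)\to0$ uniformly as $s\downarrow0$. Applying $P^{\Omega_0}_{t,s}$, we find that $\sum_i\beta_iu_i=0$, so all $\beta_i$ vanish. Thus $\dim\K_{(0,0)}\ge N_0$, and equality holds by part (a).
\end{proof}

\section{Representation of caloric functions}\label{sec:repr}

\subsection{Minimal functions}
Fix open sets $\Omega^j\subset\subset\Omega^{j+1}$ with union $\Omega$, and let $\tau_j:=\tau_{\Omega^j}$. By quasi-left continuity, $\tau_j\uparrow\tau_\Omega$ a.s. By Fatou's lemma and Lemma~\ref{lem:cont}, singular caloric functions are excessive for $\dot X$ killed at $\tau_\Omega$. They are exactly the nonnegative harmonic functions of this process. Such a function $e\ne0$ is \emph{minimal} if all its singular caloric minorants are multiples of $e$.

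\begin{lemma}\label{lem:pole}
Let $a\in\T$. The minimal functions which vanish for $t\le a$ are exactly the positive multiples of the parabolic Martin kernels with poles in $\Gamma\cap([a,\infty)\times\R^d)$.
\end{lemma}
\begin{proof}
Let $e\in\K_\xi$, and let $h\le e$ be singular caloric. Both $f=h$ and $f=e-h$ satisfy $f(t)\ge P^\Omega_{t,s}f(s)$, and after the time of the pole their sum satisfies this with equality. So $h\in\K_\xi$. Hence the generators of $\K_\xi$ are minimal.

Conversely, let $e$ be minimal and vanish for $t\le a$. For an open subset $V$ of the compactification $\R^{1+d}\cup\{\infty\}$, let $T_V$ be the first entrance time of $\dot X$ into $V$, and let
\[
e_V(z):=\E^z[e(\dot X_{T_V});\ T_V<\tau_\Omega].
\]
This function is excessive, $e_V\le e$, and $e_V=e$ on $V$. The functions $\E^ze_V(\dot X_{\tau_j})$ decrease to a singular caloric minorant of $e$, which must be $c_Ve$ for some $c_V\ge0$. For a finite open cover of the compactification we have $e\le\sum e_V$, so $\sum c_V\ge1$. By compactness, there is a point $\xi$ with $c_V>0$ for all its neighborhoods $V$. For these, $e\le e_V/c_V$, and
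\[
e(z)=\E^ze(\dot X_{\min\{\tau_j,T_V\}})\le e_V(z)+c_V^{-1}\E^z[e(\dot X_{T_V});\ \tau_j<T_V<\tau_\Omega]\longrightarrow e_V(z).
\]
So $e=e_V$. By the strong Markov property,
\begin{equation}\label{eq:eV}
e(z)=\E^z[e(\dot X_\sigma);\ \sigma<\tau_\Omega]\qquad\text{for stopping times }\sigma\le T_V .
\end{equation}

Suppose that $\xi=\infty$, and let $(t,x)\in\Omega$, $t>a$. By \eqref{eq:eV}, Lemma~\ref{lem:local} applies with $h=t-a$ and all large $r$. Letting $r\to\infty$ and using Lemma~\ref{lem:cont}, we get $e=0$, a contradiction.

Thus $\xi=(t_0,Q)$. Since $e=e_V$, the function $e$ vanishes for $t<t_0$, and by continuity for $t=t_0$. By \eqref{eq:eV}, it is a flow after time $t_0$. As $e\ne0$, we have $a\le t_0\in\T$. Lemma~\ref{lem:local} with $r=|x-Q|$ and $h=t-t_0$, together with Lemma~\ref{lem:cont}, shows that $e(t)\to0$ as $t\downarrow t_0$, uniformly off each neighborhood of $Q$. If $\xi\notin\partial\Omega$, then $e$ is continuous near $\xi$, the convergence is uniform on $\R^d$, and the flow property gives $e=0$. So $\xi\in\Gamma$ and $e\in\K_\xi$. Being minimal, $e$ is a multiple of a generator.
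\end{proof}

We now recall the theorem of Kunita and Watanabe \cite[Theorem~4]{KW} in our setting. The killed process is a transient standard process. By Hunt's switching identity \cite[VI.1.16]{BG68}, it is in duality, with respect to the Lebesgue measure, with the process $r\mapsto(t+r,X_r)$ killed off $\Omega$. Let $\hat G^\lambda$, $\lambda\ge0$, be the dual resolvent, and let $\omega\in C(\Omega)$ satisfy $0<\omega(t,x)\le e^{-t^2}$. The theorem requires the following:
\begin{itemize}
\item $\lambda\hat G^\lambda f\to f$ boundedly as $\lambda\to\infty$, for $f\in C_c(\Omega)$;
\item $\hat G^\lambda f$ is finite and continuous for bounded $f$ with compact support;
\item $\hat G^0\omega$ is positive and continuous.
\end{itemize}
The first condition and the positivity are clear. Each of $\hat G^0f$ and $\hat G^0\omega$ is a bounded continuous potential on $\R^{1+d}$ minus a bounded function which is caloric after time reversal, so it is continuous. Finally, $\hat G^\lambda f=e^{\lambda t}\hat G^0(e^{-\lambda t}f)$. In view of Lemma~\ref{lem:cont}, the conclusion reads:
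\begin{quote}
(KW) The minimal functions $e$ with $\int e\,\omega=1$ form a Borel subset $\mathcal E_\omega$ of $C(\Omega)$. Every singular caloric $h$ with $\int h\,\omega<\infty$ equals $\int_{\mathcal E_\omega}e\,\mu(de)$ for a unique finite measure $\mu$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:repr}]
By Lemma~\ref{lem:flow}, $\int e\,\omega<\infty$ for every kernel function $e$. By (KW) and Lemma~\ref{lem:pole}, the parabolic Martin kernels thus form a Borel subset of $C(\Omega)$. The pole $(t_0,Q)$ is a Borel function of the kernel $e$. Indeed, $t_0=\inf\{t:\|e(t)\|>0\}$, and by \eqref{eq:flow} the measures $e(t,x)\,dx/\|e(t)\|$ tend weakly to $\delta_Q$ as $t\downarrow t_0$. By Theorem~\ref{th:main}(a), this function is at most $N_0$-to-one. The Lusin--Novikov theorem shows that the sets $\Gamma_k$ are Borel and gives the enumeration $M_k$.

Let $u_0$ be the sum of the first two terms in \eqref{eq:repr} on $\Omega\cap\{t>a\}$, and let $u_0:=u$ elsewhere. Fix $z=(t,x)\in\Omega$ with $t>a$. We have $u(z)=\E^zu(\dot X_{\min\{\tau_j,t-a\}})$, so $u_0\le u$ by \eqref{eq:IW} for $\Omega^j$ and monotone convergence. With $\sigma:=\min\{\tau_\Omega,t-a\}$, \eqref{eq:IW} also gives
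\[
u_0(z)=\E^z[u(\dot X_\sigma);\ \sigma<\tau_\Omega\text{ or }X_\sigma\ne X_{\sigma-}].
\]
Let $z\in U\subset\subset\Omega$. The event above contains $\{\sigma\le\tau_U\}$, because $\tau_U=\tau_\Omega$ requires a jump. By the strong Markov property, $u_0(z)=\E^zu_0(\dot X_{\min\{\tau_U,\sigma\}})$. This equals $\E^zu_0(\dot X_{\tau_U})$, since $u_0=u$ at times not exceeding $a$. So $u_0$ is caloric.

Hence $h:=u-u_0$ is singular caloric and vanishes for $t\le a$. Choose $\omega$ with $\int h\,\omega<\infty$. By Fubini--Tonelli and continuity, the measure $\mu$ in (KW) is carried by functions which vanish for $t\le a$. By Lemma~\ref{lem:pole}, we obtain \eqref{eq:repr} after changing the normalization of the kernels. Conversely, any measures $\mu_k$ in \eqref{eq:repr} give a representation of $h$ as in (KW), so they are unique.

Finally, let $M$ be a parabolic Martin kernel with pole $(s,Q)$. Since $\|M(\cdot)\|$ is nonincreasing after time $s$, we have $\min\{1,t-s\}\le\int_s^t\|M\|\le1+t-s$. Lemma~\ref{lem:flow}, centered at $Q$, and \eqref{eq:phi} yield
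\[
\min\{1,t-s\}\,\phi(Q)\lesssim\int_s^t\ip M\phi\lesssim(1+t-s)^2\phi(Q).
\]
By Lemma~\ref{lem:cont}, the last term of \eqref{eq:repr} is therefore finite in $\Omega$, and so caloric, if and only if the measures satisfy the stated condition.
\end{proof}

\subsection{Points with one kernel}
\begin{proof}[Proof of Proposition~\ref{pr:one}]
Let $\xi=(0,0)$. Here the constants may also depend on $\kappa$. Let $t=r^\alpha$, where $r$ is one of the given radii. Let $f$ be a flow in $\Omega$ as in Lemma~\ref{lem:flow}, with $0\le a<t/2$ and $\varrho\le r$. We claim that
\begin{equation}\label{eq:gain}
\int_{t/2}^t\ip{f(s)}{\phi_t}\,ds\ge c\,I(t/2).
\end{equation}
By scaling we may take $r=1$. Let $B$ be either of two disjoint balls of radius $\kappa/2$ in $B(x_r,\kappa)$. By \eqref{eq:stop}, \eqref{eq:IW}, and \eqref{eq:Jlow}, $\int_Bf(s)\gtrsim\int_a^{1/2}\!\int_{B^c}f\phi$ for $1/2<s<1$. Adding the two bounds and using the last claim of Lemma~\ref{lem:flow}, we get \eqref{eq:gain}.

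Suppose that $\dim\K_\xi\ge2$. We use the construction at the beginning of Section~\ref{sec:upper} with $N=2$, and let $I(t):=\int_0^t\|u\|$. By \eqref{eq:flow},
\[
1=\ip{w_i(t/2)}{v_i(t/2)}\lesssim t^{-1-n}I(t/2)\ip{v_i(t/2)}{\phi_t},\qquad i=1,2 .
\]
Since $\one_{A_1^c}+\one_{A_2^c}\ge1$, \eqref{eq:phi} and \eqref{eq:key} give $F(s)\gtrsim\ip{u(s)}{\phi_t}/I(t/2)$ for $t/2<s<t$. By \eqref{eq:gain}, $\int_{t/2}^tF\gtrsim1$ along a sequence $t\to0$. This contradicts \eqref{eq:Ffin}, so $\dim\K_\xi\le1$.

Now let $\Omega\ni(s_l,y_l)\to\xi$ with $s_l\ge0$. Let $f_l$ be the corresponding ratios in the statement, and let $I_l(t):=\int_0^t\|f_l\|$, so that $I_l(1)=1$. For each of the given times $t=r^\alpha$ and all large $l$, \eqref{eq:gain} yields $I_l(t)\ge(1+c)I_l(t/2)$. Hence $\limsup_lI_l(t)\to0$ as $t\downarrow0$. By \eqref{eq:flow},
\[
f_l(t,x)\lesssim I_l(t)\max\{t-s_l,(|x|-|y_l|)_+^\alpha\}^{-1-n}.
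\]
By the interior H\"older estimate, every subsequence of $(f_l)$ has a further subsequence which converges locally uniformly in $\Omega\cap\{t>0\}$. The above bounds and dominated convergence show that the convergence holds in $L^1(dx)$ for each $t>0$, and that the limit $f$ is a kernel function with $\int_0^1\|f\|=1$. So $\dim\K_\xi=1$ and $f=M_1(\cdot\,;\xi)$. Since the limit does not depend on the subsequence, the proof is complete.
\end{proof}

\end{document}
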